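\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sP}{\mathscr P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\1}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\VM}{V_{\mathrm{MQH}}}
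\newcommand{\VK}{V_{\mathrm{KP}}}
\newcommand{\VS}{V_{\mathrm{SL}}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Multiple quantile hedging in incomplete markets:\\ optimal transport, face-lifting and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple quantile hedging problem with arbitrarily many constraints, in a market that may be incomplete, constrained and non-linear. For finitely many constraints in a complete market, B\'en\'ezet, Chassagneux and Yang identified the price with the value of a Kantorovitch transport problem. We show that this identity fails in incomplete markets, and that it is restored by raising the wealth levels to a face-lift of the lowest one. For a general family of constraints, the price lies between two Kantorovitch values. These coincide for finitely many constraints, in complete markets, and for the P\&L matching of a super-replicable claim with any square-integrable target. In general both inequalities can be strict. We also prove a duality formula with an optimal potential, which requires no convexity of the wealth dynamics.
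\end{abstract}

\section{Introduction}

In this work, we price partial hedges in markets where some risks cannot be traded. A seller fixes a non-decreasing family of random wealth levels $(G^u)_{0<u<1}$ and accepts to miss the level $G^u$ with probability at most $u$. The least initial capital with which this can be done is the \emph{multiple quantile hedging} (MQH) price $\VM(G)$. With finitely many distinct levels, this is the problem introduced by B\'en\'ezet, Chassagneux and Yang \cite{BCY}. It contains quantile hedging \cite{FL} and P\&L matching \cite{BV}. With a continuum of levels, one can prescribe a whole benchmark distribution for the P\&L.

The main theorem of \cite{BCY} concerns finitely many levels in a complete Brownian market with Lipschitz wealth dynamics. It states that $\VM(G)$ equals the value $\VK(G)$ of a Kantorovitch problem, in which one replicates an average of the levels with random weights. A dual formula is obtained there for linear dynamics, and the incomplete case is left open. That case is the one in which partial hedging matters most, since super-replication is then often prohibitively expensive.

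Several related results are known. In complete markets, the stochastic target approach of \cite{BET} was extended by Bouchard, Elie and R\'eveillac \cite{BER}, who treat one constraint in expectation and study the convexity of the price in the threshold. Xu, Xu and Zhou \cite{XXZ} compute the cheapest cost of a given distribution for some special drivers. In incomplete markets, F\"ollmer and Leukert \cite{FL} replace success sets by randomized tests, which is the two-level Kantorovitch problem. Leung, Song and Yang \cite{LSY} show that this can change the value. They prove that it does not if the pricing measure is unique, if an independent source of randomness is available, or if the dual optimizer satisfies a no-atom condition. A condition of the last kind also appears in the concavification results of \cite{BiS}. Bernard and Sturm \cite{BS1,BS2} relax the cost of a distribution in convex order, and exhibit a three-state market where the relaxation is strictly cheaper. Finally, concavification is known to fail under portfolio bounds \cite{DKQW}.

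Our market has an arbitrary filtration, a Lipschitz driver that need not be convex, and portfolio constraints that need only leave one direction unbounded. Our main result, Theorem \ref{th main}, is that
\begin{equation}\label{eq intro}
\VK(G\vee R^-)\ \le\ \VM(G)\ \le\ \VK(G\vee R^+).
\end{equation}
Here $R^-$ is the essential infimum of the attainable terminal wealths that dominate $\inf_uG^u$, and $R^+$ is the essential infimum of those that dominate some $G^u$. By analogy with \cite{LSZ}, we call them \emph{face-lifts}. They coincide for finitely many levels, in complete markets, and for the P\&L matching of a super-replicable claim (Corollary \ref{co main}). In these three cases \eqref{eq intro} is an identity, and each of the first two contains the theorem of \cite{BCY}. Section \ref{se sharp} shows that the face-lift cannot be omitted, and that for general $G$ the gap cannot be closed by any lower bound which all feasible strategies respect.

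The proof in \cite{BCY} draws the level to be hedged from a Brownian increment just before maturity, and absorbs the error by the $L^2$-continuity of the replication price. We keep the first idea. The second is unavailable, because super-replicating an error on a small event need not be cheap. We instead hedge a floor and gamble only with the surplus, using countably many floors and gambling dates.

We then turn to duality. Gambling just after time $0$, as in \cite{XXZ} and in the spirit of \cite{BER}, makes the problem convex even when the dynamics are not. A Lagrangian argument, classical for finitely many constraints (see e.g.\ \cite{PTZ}), and a compactness argument for the multipliers give a dual formula with an optimal potential (Theorem \ref{th dual}). It applies to finitely many levels in any of our markets, and to arbitrary levels in complete markets. In linear markets, the price is a supremum of classical transport costs over pricing kernels (Theorem \ref{th linear}).

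The paper is organized as follows. Section \ref{se mqh} states the problem, proves \eqref{eq intro} and discusses its sharpness. Section \ref{se dual} is devoted to duality. The proofs of two auxiliary lemmas are given in the appendix.

\paragraph{Notations.}
\begin{itemize}
\item $L^2$ is the space of square-integrable $\cF_T$-measurable random variables, and $x^\pm:=\max(\pm x,0)$. The symbols $R^\pm$ are not positive or negative parts.
\item $q_\mu$ and $q_X$ are the left-continuous quantile functions of a law $\mu$ and of a random variable $X$. The standard normal distribution function is $\mathcal N$.
\item A random variable is \emph{uniform} if it is uniformly distributed on $(0,1)$. For a function $h$ on $(0,1)$, we write $\int h:=\int_0^1h(v)\ud v$.
\item The infimum and the essential infimum of an empty family are $+\infty$.
\end{itemize}

\section{Multiple quantile hedging problem}\label{se mqh}

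In this section, we describe the market and the problem, and we state the Kantorovitch representation of the price. We then construct the gambling strategies on which its proof rests, give the proof, and close with counterexamples.

\subsection{Financial setting}

Let $(\Omega,\cF_T,\bF,\bP)$ be a filtered probability space satisfying the usual conditions, with $\cF_0$ trivial. Let $W$ be an $m$-dimensional $\bF$-Brownian motion. The filtration may be larger than that of $W$. We are given sets $K_t(\omega)\subset\R^m$. A \emph{strategy} is a progressively measurable process $\nu$ with $\int_0^T|\nu_t|^2\ud t<\infty$ a.s.\ and $\nu_t\in K_t$ $\mathrm dt\otimes\mathrm d\bP$-a.e. The \emph{wealth process} with initial value $Y_0\in\R$ and strategy $\nu$ is the solution of
\[
Y_t=Y_0-\int_0^tf(s,Y_s,\nu_s)\ud s+\int_0^t\nu_s^\top\ud W_s,\qquad t\in[0,T].
\]
It is \emph{admissible} if $\sup_tY_t^-\in L^2$. We denote by $\cY$ the set of admissible wealth processes, and by
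\[
\pi(\zeta):=\inf\{Y_0\mid Y\in\cY,\ Y_T\ge\zeta\}
\]
the super-replication price of a random variable $\zeta$. The following assumption is in force throughout.

\begin{Assumption}\label{as market}
\begin{enumerate}
\item The process $f(\cdot,y,z)$ is progressively measurable for all $(y,z)$, $\E\int_0^T|f(t,0,0)|^2\ud t<\infty$, and $|f(t,y,z)-f(t,y',z')|\le C(|y-y'|+|z-z'|)$.
\item There is a progressively measurable process $e$ with $|e_t|=1$ and $K_t+\R_+e_t\subset K_t$.
\item $\cF_T=\cF_{T-}$, that is, no information is revealed exactly at time $T$.
\end{enumerate}
\end{Assumption}

\begin{Example}
If $\bF$ is generated by $W$ and $K=\R^m$, we recover the market of \cite{BCY}, which we call the \emph{complete market}. A larger filtration accommodates untraded volatility factors, or defaults occurring with an intensity. If $\Sigma_t$ is a non-zero volatility matrix of $d$ assets, the choice $K_t=\Sigma_t^\top\R^d$ describes too few traded assets, and $K_t=\Sigma_t^\top\R_+^d$ a ban on short sales. A fixed closed convex set $K$ satisfies item 2 exactly when it is unbounded.
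\end{Example}

The next lemma collects standard estimates. It is proved in Appendix \ref{se app A}.

\begin{Lemma}\label{le basic}
\begin{enumerate}[(i)]
\item If two wealth processes use the same strategy on $[t,T]$, their difference at any later time is their difference at time $t$ multiplied by a factor in $[e^{-CT},e^{CT}]$.
\item There is a constant $c$, depending only on $C$ and $T$, such that for all $Y\in\cY$ and $t\le T$,
\[
Y_t\ge-c\,\E\Big[\Big(Y_T^-+\int_0^T|f(s,0,0)|\ud s\Big)^{3/2}\,\Big|\,\cF_t\Big]^{2/3}.
\]
\item In the complete market, every $\zeta\in L^2$ is the terminal value of some $Y\in\cY$, and $\pi(\zeta)$ is the initial value $Y_0[\zeta]$ of the BSDE with driver $f$ and terminal condition $\zeta$.
\end{enumerate}
\end{Lemma}

\subsection{The problem and its Monge formulation}

We index each wealth level by the probability with which it may be missed. The following assumption is also in force throughout.

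\begin{Assumption}\label{as G}
The map $G:\Omega\times(0,1)\to\R$ is measurable, and $u\mapsto G^u$ is non-decreasing and left-continuous. Moreover $|G^u|\le\Theta+g(u)$ for some $\Theta\in L^2$ and some square-integrable function $g:(0,1)\to\R_+$, with $\Theta\geq0$.
\end{Assumption}

We set $G^0:=\inf_{u>0}G^u\in[-\infty,\infty)$. We do not assume that the levels can be super-replicated.

\begin{Definition}[Multiple quantile hedging]
A process $Y\in\cY$ is \emph{feasible} if
\begin{equation}\label{eq constraint}
\bP(Y_T<G^u)\le u\quad\text{for all }u\in(0,1).
\end{equation}
The MQH price is $\VM(G):=\inf\{Y_0\mid Y\text{ feasible}\}$.
\end{Definition}

\begin{Example}[Finitely many levels]\label{ex finite}
Let $G_1\le\dots\le G_N$ be in $L^2$, and let $p_1,\dots,p_N>0$ have sum $1$. Put $G^u:=G_n$ when $p_1+\dots+p_{n-1}<u\le p_1+\dots+p_n$. Then \eqref{eq constraint} reads $\bP(Y_T\ge G_n)\ge p_n+\dots+p_N$ for all $n$, which is the problem of \cite{BCY}. Quantile hedging of $\xi\ge0$ at level $p$ corresponds to $G^u=\xi\1_{\{u>1-p\}}$.
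\end{Example}

\begin{Example}[P\&L matching]\label{ex pnl}
Let $\xi\in L^2$, let $\mu$ be a law on $\R$ with finite variance, and put $G^u:=\xi+q_\mu(u)$. Then \eqref{eq constraint} says that the P\&L $Y_T-\xi$ dominates $\mu$ in the first stochastic order.
\end{Example}

For a real random variable $X$, let $I(X):=\sup\{u\in(0,1)\mid G^u\le X\}$, with $\sup\emptyset:=0$. By left-continuity, $\{I(X)\ge u\}=\{X\ge G^u\}$ for $u\in(0,1)$.

\begin{Lemma}[Monge formulation]\label{le monge}
We have $\bP(X<G^u)\le u$ for all $u$ if and only if $X\ge G^U$ for some uniform $U$. Hence $\VM(G)=\inf\{\pi(G^U)\mid U\text{ uniform}\}$.
\end{Lemma}

\begin{proof}
If $X\ge G^U$, then $\{X<G^u\}\subset\{U<u\}$. Conversely, if $\bP(I(X)<u)\le u$ for all $u$, then $q_{I(X)}(v)\ge v$ for all $v$. The space is atomless, so Ryff's lemma \cite{Ryff} gives a uniform $U$ with $I(X)=q_{I(X)}(U)$. Thus $I(X)\ge U$, that is, $X\ge G^U$.
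\end{proof}

In the complete market, $\VM(G)=\inf_UY_0[G^U]$ by Lemma \ref{le basic}(iii). The price is therefore unchanged if one allows only square-integrable strategies, as in \cite{BCY}.

\subsection{The MQH problem as a Kantorovitch problem}

A \emph{transport plan} is a probability kernel $\kappa(\omega,\mathrm du)$ from $\Omega$ to $(0,1)$ such that $\E[\kappa(\cdot)]$ is the Lebesgue measure. We denote by $\sP$ the set of plans. For a measurable family $\hat G\ge G$, we put $\langle\hat G,\kappa\rangle:=\int\hat G^u\kappa(\mathrm du)$. This random variable takes values in $(-\infty,\infty]$, and its negative part is in $L^2$.

\begin{Definition}[Kantorovitch problem and face-lifts]
We set
\[
\VK(\hat G):=\inf_{\kappa\in\sP}\pi\big(\langle\hat G,\kappa\rangle\big).
\]
With $\cY_+:=\{Y\in\cY\mid Y_T\ge G^u\text{ a.s.\ for some }u\in(0,1)\}$, we also set
\[
R^-:=\essinf\{Y_T\mid Y\in\cY,\ Y_T\ge G^0\},\qquad R^+:=\essinf\{Y_T\mid Y\in\cY_+\}.
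\]
\end{Definition}

Note that $G^0\le R^-\le R^+$. We can now state our main result.

\begin{Theorem}\label{th main}
Under Assumptions \ref{as market} and \ref{as G},
\[
\VK(G\vee R^-)\le\VM(G)\le\VK(G\vee R^+).
\]
\end{Theorem}

The proof is postponed to Section \ref{se proof}. We first identify cases of equality.

\begin{Corollary}\label{co main}
We have $R^-=R^+=:R$, and hence $\VM(G)=\VK(G\vee R)$, in each of the following cases.
\begin{enumerate}[(a)]
\item $G^u\to G^0$ in $L^\infty$ as $u\downarrow0$. This covers Example \ref{ex finite}, and Example \ref{ex pnl} when $\mu$ is bounded from below.
\item The market is complete. Then $R=G^0$, so that $\VM(G)=\VK(G)$.
\item $G$ is as in Example \ref{ex pnl}, $\mu$ is unbounded from below and $\pi(\xi)<\infty$. Then $R=-\infty$, so that $\VM(G)=\VK(G)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Let $Y\in\cY$ with $Y_T\ge G^0$, and add $\eps>0$ to its initial value. By Lemma \ref{le basic}(i), the new process is in $\cY_+$ and ends below $Y_T+e^{CT}\eps$. Hence $R^+\le R^-$.

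(b) Each $G^u$ is replicable, so $R^+\le G^u$ for all $u$.

(c) Let $Y\in\cY$ with $Y_T\ge\xi$, and subtract $x>0$ from its initial value. The new process is admissible and ends between $\xi-e^{CT}x$ and $Y_T-e^{-CT}x$. It is in $\cY_+$ because $q_\mu(0+)=-\infty$. Letting $x\to\infty$ gives $R^+=-\infty$.
\end{proof}

\begin{Remark}
In Example \ref{ex finite}, the result reads
\[
\VM(G)=\inf\Big\{\pi\Big(\sum_{n=1}^NP_n\,(G_n\vee R)\Big)\ \Big|\ P_n\ge0,\ \sum_{n=1}^NP_n=1,\ \E[P_n]=p_n\Big\}.
\]
If $G_1$ is replicable, then $R=G_1$, and the formula of \cite{BCY} holds with $\pi$ in place of the replication price.
\end{Remark}

\begin{Remark}
By Strassen's theorem \cite{Str}, the inequality $X\ge\langle q_\mu,\kappa\rangle$ holds for some plan $\kappa$ exactly when $X$ dominates $\mu$ in the second stochastic order. (Truncate $X$ from above if it is not integrable.) In case (c), first-order and second-order dominance constraints on the P\&L therefore have the same price.
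\end{Remark}

\subsection{Lotteries}

The process $B:=\int_0^\cdot e_s^\top\ud W_s$ is an $\bF$-Brownian motion. For $0\le t<t'\le T$ and $\tau:=t'-t$, the variable
\[
\fU_{t,t'}:=\mathcal N\big((B_{t'}-B_t)/\sqrt\tau\big)
\]
is uniform and independent of $\cF_t$. A \emph{prize} at time $t$ is a non-negative $\cF_t\otimes\mathcal B$-measurable map $h$ on $\Omega\times(0,1)$ which is non-decreasing in the second variable, and which is either bounded, or deterministic and square integrable. Its \emph{cost} is
\[
\Lambda_{t,t'}(h):=\int h\rho_\tau,\qquad\rho_\tau(v):=\exp\big(C\tau+C\sqrt\tau\,\mathcal N^{-1}(v)-C^2\tau/2\big).
\]
Since $\rho_\tau\to1$ in $L^2(0,1)$ as $\tau\to0$, a short lottery is almost fair. The next lemma shows that it can be added to any position at no further risk.

\begin{Lemma}\label{le lottery}
Let $L$ be a wealth process and $h$ a prize at time $t$. There is a strategy on $[t,t']$ such that any wealth process $Y$ which uses it satisfies, on the event $\{Y_t\ge L_t+\Lambda_{t,t'}(h)\}$,
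\[
Y\ge L\ \text{ on }[t,t']\qquad\text{and}\qquad Y_{t'}\ge L_{t'}+h(\fU_{t,t'}).
\]
\end{Lemma}

\begin{proof}
Let $\bQ$ have density $\exp(C(B_{t'}-B_t)-C^2\tau/2)$, and put $D_s:=e^{C(t'-s)}\E^{\bQ}[h(\fU_{t,t'})\mid\cF_s]$. Then $D\ge0$, $D_t=\Lambda_{t,t'}(h)$ and $D_{t'}=h(\fU_{t,t'})$. Given $\cF_t$, we have $D_s=w(s,B_s-B_t)$ for $s<t'$, where $w$ is a Gaussian convolution of a non-decreasing function. With $\theta_s:=\partial_xw(s,B_s-B_t)\ge0$, It\^o's formula gives
\[
\mathrm dD_s=-C(D_s+\theta_s)\ud s+\theta_s\ud B_s .
\]
Moreover $\int_t^{t'}\theta_s^2\ud s<\infty$ a.s., because the $\bQ$-martingale $e^{Cs}D_s$ converges at $t'$.

Let $\nu$ be the strategy of $L$. By Assumption \ref{as market}-2, $\nu+\theta e$ is a strategy. If $Y$ uses it, then $\Delta:=Y-L-D$ is absolutely continuous, and
\[
\Delta'_s\ge-C|Y_s-L_s|-C\theta_s+C(D_s+\theta_s)\ge-C|\Delta_s|.
\]
Hence $\Delta$ remains non-negative when $\Delta_t\ge0$.
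\end{proof}

As a first application, the constraints with $u$ close to $1$ can be met at a small cost.

\begin{Lemma}\label{le upper}
For each $\eps>0$ there is $u^*\in(3/4,1)$ with the following property. If $Y\in\cY$ satisfies $\bP(Y_T<G^u)\le u$ for all $u\le u^*$, then there is $Y'\in\cY$ with $Y'\ge Y$, $Y'_0\le Y_0+\eps$ and
\[
\bP(Y'_T<G^u)\le u-(1-u)\quad\text{for all }u\ge u^*.
\]
In particular, $Y'$ is feasible.
\end{Lemma}

\begin{proof}
For $s\in(0,1/2)$, let $\ell(s)$ be the least $x\ge0$ with $\bP(G^{1-s}-G^s>x)\le s$. The function $\ell$ is non-increasing. It is square integrable, since $\ell(s)\le2q_\Theta(1-s)+g(s)+g(1-s)$. Choose $s^*<1/4$ so small that the prize
\[
h(v):=\ell\big((1-v)/4\big)\1_{\{v>1-4s^*\}}
\]
has cost $\Lambda_{0,T}(h)\le\eps$, and put $u^*:=1-s^*$. Lemma \ref{le lottery} gives $Y'\ge Y$ with $Y'_0\le Y_0+\eps$ and $Y'_T\ge Y_T+h(\fU_{0,T})$.

For $s\le s^*$, we have $h(\fU_{0,T})\ge\ell(s)$ with probability at least $4s$. The events $\{Y_T<G^s\}$ and $\{G^{1-s}-G^s>\ell(s)\}$ each have probability at most $s$. Hence $\bP(Y'_T\ge G^{1-s})\ge2s$.
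\end{proof}

\subsection{Proof of Theorem \ref{th main}}\label{se proof}

If $Y$ is feasible, then $Y_T\ge G^U\ge G^0$ for some uniform $U$. Hence $Y_T\ge G^U\vee R^-$, and the plan $\kappa=\delta_U$ gives the lower bound.

For the upper bound, let $\kappa\in\sP$ and $Y\in\cY$ satisfy $Y_T\ge\bar G:=\langle G\vee R^+,\kappa\rangle$. Then $\bar G$ is finite and $\cY_+$ is not empty. Fix $\eps>0$, and let $u^*$ be given by Lemma \ref{le upper}. Let $X\in\cY$ have the same strategy as $Y$ and start from $X_0:=Y_0+3e^{CT}\eps$, so that $X_T\ge Y_T+3\eps$. We shall construct $Y'\in\cY$ with
\begin{equation}\label{eq goal}
Y'_0=X_0\qquad\text{and}\qquad\bP(Y'_T<G^u)\le u\quad\text{for all }u\le u^*.
\end{equation}
By Lemma \ref{le upper}, this gives $\VM(G)\le Y_0+3e^{CT}\eps+\eps$, which proves the theorem.

The construction has four steps. We create slack in every constraint, choose a sequence of floors, choose a gambling date for each floor, and paste the lotteries together.

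\medskip\noindent\textbf{Step 1. Slack.}
Put $\alpha:=\eps/(\eps+|G^{u^*}\vee R^+-\bar G|)\in(0,1]$. Let $\kappa'$ be the image of $(1-\alpha)\kappa+\alpha\delta_{u^*}$ under $u\mapsto u\wedge u^*$. For $u\le u^*$, set
\[
p^u:=\kappa'((0,u))=(1-\alpha)\kappa((0,u)),\qquad\sigma(u):=\E[\alpha\,\kappa((0,u))].
\]
The function $\sigma$ is positive and non-decreasing, and
\begin{equation}\label{eq slack}
\E[p^u]=u-\sigma(u),\qquad\E|p^u-p^{u'}|\le|u-u'|.
\end{equation}
Let $\chi(\omega,\cdot)$ be the quantile function of $\kappa'(\omega,\cdot)$, and put $H(v):=G^{\chi(v)}$. Then $H$ is non-decreasing in $v$, a.s.\ integrable on $(0,1)$, and bounded from above by $G^{u^*}$. By the choice of $\alpha$,
\begin{equation}\label{eq budget}
\int(H\vee R^+)\le\bar G+\eps\le X_T-2\eps .
\end{equation}
Moreover, for $u\le u^*$,
\begin{equation}\label{eq fail}
H(v)<G^u\ \Longrightarrow\ \chi(v)<u\ \Longrightarrow\ v\le p^u.
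\end{equation}

\medskip\noindent\textbf{Step 2. Floors.}
An essential infimum is attained along a countable subfamily. So there are $L^k\in\cY_+$ and $u_k\in(0,u^*]$, $k\ge1$, with $L^k_T\ge G^{u_k}$ and $\inf_kL^k_T=R^+$. We arrange that each term of this sequence is repeated infinitely often. Put
\[
h_k:=(H-L^k_T)^+,\qquad\Omega_k:=\Big\{X_T-L^k_T-\int h_k\ge\eps\Big\}.
\]
We have $L^k_T+\int h_k=\int(H\vee L^k_T)$, and $x\mapsto\int(H\vee x)$ is continuous on $[-\infty,\infty)$. By \eqref{eq budget}, almost every $\omega$ belongs to some $\Omega_k$, hence to infinitely many.

\medskip\noindent\textbf{Step 3. Dates.}
Put $\eta_k:=2^{-k-1}\sigma(u_k)>0$. We claim that there are dates $t_1<t_2<\dots<T$, bounded prizes $\tilde h_k$ at time $t_k$, and events $N_k$ with $\bP(N_k)\le\eta_k$, with the following two properties. First, outside $N_k$,
\begin{equation}\label{eq approx}
\tilde h_k\ge h_k\quad\text{and}\quad X_{t_k}-L^k_{t_k}-\Lambda_{t_k,T}(\tilde h_k)\ge X_T-L^k_T-\int h_k-\eps.
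\end{equation}
Second, with $\fU_k:=\fU_{t_k,T}$,
\begin{equation}\label{eq mixing}
\bP(A\cap\{\fU_k\le p^u\})\le\E[\1_Ap^u]+\eta_k\qquad\text{for all }A\in\cF_{t_k},\ u\le u^*.
\end{equation}
We fix $k$ and drop it from the notation. We show that every date $t$ close enough to $T$ will do.

a) Put $h(1):=(G^{u^*}-L_T)^+$, and choose $n$ with $\bP(h(1)>n\eps/4)\le\eta/3$. By monotonicity, $\frac1n\sum_{i=1}^nh(i/n)\le\int h+h(1)/n$. Since $\cF_T=\cF_{T-}$, there are $s<T$ and bounded $\cF_s$-measurable variables $0\le c_1\le\dots\le c_n$ such that, outside an event of probability $\eta/3$,
\[
h(i/n)\le c_i\le h(i/n)+\eps/4\quad\text{for all }i.
\]
Set $\tilde h(v):=c_{\lceil nv\rceil}$. Outside the two exceptional events, $\tilde h\ge h$ and $\int\tilde h\le\int h+\eps/2$. As $t\uparrow T$, $X_t-L_t-\Lambda_{t,T}(\tilde h)$ tends a.s.\ to $X_T-L_T-\int\tilde h$. For $t$ close to $T$, it is thus within $\eps/2$ of its limit outside a third event of probability $\eta/3$. This proves \eqref{eq approx}.

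b) Put $p^u_t:=\E[p^u\mid\cF_t]$. For $A\in\cF_t$, the independence of $\fU_{t,T}$ and $\cF_t$ gives
\begin{align*}
\bP(A\cap\{\fU_{t,T}\le p^u\})&\le\bP(A\cap\{\fU_{t,T}\le p^u_t+\eta/2\})+\bP(p^u>p^u_t+\eta/2)\\
&\le\E[\1_Ap^u]+\frac\eta2+\frac2\eta\,\E|p^u-p^u_t|.
\end{align*}
The last term tends to $0$ as $t\uparrow T$. The convergence is uniform in $u$, by the Lipschitz bound in \eqref{eq slack}. This proves \eqref{eq mixing}.

\medskip\noindent\textbf{Step 4. Pasting.}
The $k$-th lottery is affordable on the event
\[
S_k:=\{X_{t_k}\ge L^k_{t_k}+\Lambda_{t_k,T}(\tilde h_k)\}\in\cF_{t_k}.
\]
By \eqref{eq approx}, $\Omega_k\setminus N_k\subset S_k$. By Step 2 and the Borel--Cantelli lemma, the events $A_k:=S_k\setminus\bigcup_{j<k}S_j\in\cF_{t_k}$ form a partition of $\Omega$ up to a null set.

Let $Y'$ start from $X_0$ and, on $A_k$, follow the strategy of $X$ until $t_k$ and then the strategy given by Lemma \ref{le lottery} for $(L^k,\tilde h_k)$ on $[t_k,T]$. Each path switches once, so this is a strategy. On $A_k$,
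\[
Y'_T\ge L^k_T+\tilde h_k(\fU_k)\ge G^{u_k},
\]
and on $A_k\setminus N_k$ we also have $Y'_T\ge H(\fU_k)$. A level $u\le u^*$ can therefore be missed on $A_k$ only if $u_k<u$. By \eqref{eq fail}, \eqref{eq mixing} and \eqref{eq slack},
\[
\bP(Y'_T<G^u)\le\sum_{k:\,u_k<u}\big(\E[\1_{A_k}p^u]+2\eta_k\big)\le u-\sigma(u)+\sum_{k\ge1}2^{-k}\sigma(u)=u.
\]

It remains to check that $Y'$ is admissible. Lemma \ref{le monge}, applied to the levels $G^{u\wedge u^*}$, gives $Y'_T\ge G^{U\wedge u^*}$ for some uniform $U$. Hence $(Y'_T)^-\in L^2$. Let $Y^k$ be the wealth process which switches as above on $A_k$ and follows $X$ elsewhere. It is admissible, since $Y^k\ge X\wedge L^k$, and it equals $Y'$ on $A_k$. For $t\ge t_k$, the event $A_k$ belongs to $\cF_t$, so Lemma \ref{le basic}(ii) for $Y^k$ gives, on $A_k$,
\[
Y'_t\ge-c\,\E\Big[\Big((Y'_T)^-+\int_0^T|f(s,0,0)|\ud s\Big)^{3/2}\,\Big|\,\cF_t\Big]^{2/3}.
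\]
The right-hand side does not depend on $k$, and its supremum over $t$ in absolute value is in $L^2$ by Doob's inequality in $L^{4/3}$. Before the switch, $Y'=X$. Hence $Y'\in\cY$, and \eqref{eq goal} holds. \qed

\subsection{Sharpness}\label{se sharp}

In the first two examples, $m=1$, $f=0$, $K=\R$, and $\bF$ is generated by $W$ and an independent, untraded Brownian motion $W'$. Every $Y\in\cY$ is then a supermartingale, also for the enlarged filtration $\cF_t\vee\sigma(W')$. Consequently, if $A\in\sigma(W')$ satisfies $\bP(A\mid\cF_t)>0$ for all $t<T$, then
\begin{equation}\label{eq lift}
Y\in\cY,\quad Y_T\ge\1_A\quad\Longrightarrow\quad Y_T\ge1 .
\end{equation}
Indeed, $Y_t\ge\1_A$ forces $Y_t\ge1$ for $t<T$, and $Y$ is continuous. We describe a plan by the mass it gives to an interval $(u,1)$, spreading the mass uniformly on each side of $u$.

\begin{Example}[The face-lift is needed]
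Let $A:=\{W'_T>0\}$. Put $G^u:=\1_A$ for $u\le3/4$ and $G^u:=2$ for $u>3/4$. By \eqref{eq lift}, $R^\pm=1$, so $\VM(G)=\VK(G\vee1)=5/4$. The plan with mass $\frac12\1_{A^c}$ on $(3/4,1)$ has $\langle G,\kappa\rangle=1$. Hence $\VK(G)\le1<\VM(G)$.
\end{Example}

One might hope for an identity for every $G$, with a suitable floor in place of $R^\pm$. The next example rules this out.

\begin{Example}[Both inequalities can be strict]\label{ex strict}
Let $t_k$ increase strictly to $T$, and choose $E_k\in\sigma(W'_{t_{k+1}}-W'_{t_k})$ with $\bP(E_k)=2^{-k}/10$, $k\ge1$. Put $A_k:=\bigcup_{j\ge k}E_j$, $s_k:=\bP(E_k)/4$ and $s_0:=1/2$. Define $G^u:=\1_{A_k}$ on $(s_k,s_{k-1}]$, and $G^u:=2$ on $(1/2,1)$. Then $R^-=0$, and $R^+=1$ by \eqref{eq lift}. We claim that
\[
\VK(G\vee R^-)\le\tfrac{10}9<\tfrac54\le\VM(G)\le\tfrac{11}8<\tfrac32=\VK(G\vee R^+).
\]
For the first bound, use the plan with mass $\1_{A_1^c}/(2\bP(A_1^c))$ on $(1/2,1)$, and note that $\bP(A_1)\le1/10$. The last equality holds because $G\vee1$ is deterministic with mean $3/2$.

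Feasibility means that $\bP(Y_T<2)\le1/2$ and $\bP(Y_T<\1_{A_k})\le s_k$ for all $k$. It implies $Y_T\ge0$ and $\bP(Y_T\ge1\mid E_k)\ge3/4$. Now $Y\wedge1$ is a supermartingale for the enlarged filtration, and $E_k$ is independent of $\cF_{t_k}$. Hence $\E[Y_{t_k}\wedge1]\ge3/4$, and in the limit $\E[Y_T\wedge1]\ge3/4$. Therefore
\[
Y_0\ge\E[Y_T\wedge1]+\bP(Y_T\ge2)\ge5/4.
\]
Conversely, any function of $W$ taking the values $2,1,0$ with probabilities $\frac12,\frac38,\frac18$ is a feasible terminal wealth, because $\bP(A_k)\le8s_k$. It costs $11/8$.

The set on which this wealth vanishes is an arbitrary $W$-event of probability $1/8$. So the essential infimum of all feasible terminal wealths is $0=R^-$, and no larger floor is respected by all of them.
\end{Example}

\begin{Example}[Items 2 and 3 of Assumption \ref{as market} are needed]
Let $f=0$. In both cases below, $R^\pm=0$.

Suppose that $0\in K\subset\{|z|\le c\}$, and let $G^u:=M\1_{\{u>1/2\}}$ with $M>0$. Then $\VK(G)\le M/2$. Chebyshev's inequality gives $\VM(G)\ge M-c\sqrt{2T}$, which is larger when $M$ is large.

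Suppose instead that $K=\R^m$, and that $\xi$ is uniform on $\{1,2\}$, independent of $W$, and revealed only at time $T$. Let $G^u:=\xi\1_{\{u>1/4\}}$. The plan with mass $1/\xi$ on $(1/4,1)$ gives $\VK(G)\le1$. A feasible $Y_T$ is non-negative and independent of $\xi$, so $\frac34\le\bP(Y_T\ge\xi)\le\frac12\E[Y_T]$. Hence $\VM(G)\ge3/2$.
\end{Example}

\section{Duality}\label{se dual}

We first prove a dual formula in the general setting of Section \ref{se mqh}. We then specialize to linear dynamics, where the price can be written in terms of pricing kernels.

\subsection{Non-linear setting}

A \emph{potential} is a non-decreasing integrable function $\Phi:(0,1)\to\R$, extended to $[0,1]$ by its one-sided limits. We define
\[
J(\Phi):=\inf_{Y\in\cY_+}\big\{Y_0-\E[\Phi(I(Y_T))]\big\},\qquad\VS(G):=\inf\{Y_0\mid Y\in\cY_+\text{ feasible}\}.
\]
The problem $J(\Phi)$ is a stochastic control problem without any constraint on the law of $Y_T$. The value $\VS(G)$ is the MQH price when the seller must also respect one of the levels almost surely, as a stop-loss of her choice.

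\begin{Theorem}\label{th dual}
Under Assumptions \ref{as market} and \ref{as G}, suppose that $\cY_+\ne\emptyset$. Then $\VS(G)$ is finite, and
\[
\VS(G)=\max_{\Phi\text{ potential}}\Big\{\int\Phi+J(\Phi)\Big\}.
\]
In cases (a) and (b) of Corollary \ref{co main}, $\VS(G)=\VM(G)$.
\end{Theorem}

Neither $f$ nor $K$ is assumed convex. The next lemma takes the place of convexity. For $Y\in\cY$, we write
\[
\Delta_Y(u):=\bP(Y_T<G^u)-u,
\]
so that $Y$ is feasible exactly when $\Delta_Y\le0$.

\begin{Lemma}\label{le mix}
Let $Y^1,Y^2\in\cY$, $\alpha\in(0,1)$ and $\eta>0$, and let $\mathcal U\subset(0,1)$ be finite. There is $Y\in\cY$ such that $Y\ge Y^1\wedge Y^2$ and
\[
Y_0\le(1-\alpha)Y^1_0+\alpha Y^2_0+\eta,\qquad\Delta_Y\le(1-\alpha)\Delta_{Y^1}+\alpha\Delta_{Y^2}+\eta\ \text{ on }\mathcal U.
\]
\end{Lemma}

\begin{proof}
By symmetry, assume that $Y^1_0\le Y^2_0$. Put $x:=Y^2_0-Y^1_0+\eta$ and $h:=x\1_{(1-\alpha,1)}$. Let $Y$ start from $Y^1_0+\Lambda_{0,t}(h)$ and play, on $[0,t]$, the lottery of Lemma \ref{le lottery} for $(Y^1,h)$. As $t\downarrow0$, $Y_0$ tends to $(1-\alpha)Y^1_0+\alpha Y^2_0+\alpha\eta$. Let
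\[
E_t:=\{\fU_{0,t}>1-\alpha\},\qquad E'_t:=E_t\cap\{Y^1_t+x\ge Y^2_t\}.
\]
After time $t$, use the strategy of $Y^2$ on $E'_t$ and that of $Y^1$ elsewhere. By Lemma \ref{le basic}(i), $Y\ge Y^2$ on $[t,T]\times E'_t$, and $Y\ge Y^1$ otherwise.

By continuity, $\bP(E_t\setminus E'_t)\to0$. For any event $F$, $\bP(F\mid\cF_t)\to\bP(F)$ in $L^1$ as $t\downarrow0$, so $\bP(F\cap E'_t)\to\alpha\bP(F)$. We apply this to the events $\{Y^i_T<G^u\}$, $u\in\mathcal U$, and take $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th dual}]
Write $V:=\VS(G)$. If $Y\in\cY_+$ is feasible, then $I(Y_T)\ge U$ for some uniform $U$, so $\E[\Phi(I(Y_T))]\ge\int\Phi$. Thus $\int\Phi+J(\Phi)\le V$ for every potential. We construct a potential that achieves equality.

\medskip\noindent\textbf{Step 1. A strictly feasible process.}
Take an element of $\cY_+$ ending above $G^{u_0}$, and let $u^*$ be given by Lemma \ref{le upper} for $\eps=1$. After adding enough initial capital, this process misses $G^{u^*}$ with probability at most $u_0/2$. It then misses each $G^u$, $u\le u^*$, with probability at most $u/2$. Lemma \ref{le upper} yields $\bar Y\in\cY_+$ with
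\begin{equation}\label{eq slater}
\Delta_{\bar Y}(u)\le-\tfrac12\min(u,1-u)\quad\text{for all }u\in(0,1).
\end{equation}
In particular $V<\infty$. Lemmas \ref{le monge} and \ref{le basic}(ii) give $V>-\infty$.

\medskip\noindent\textbf{Step 2. Reduction to finitely many constraints.}
Let $\cY_k:=\{Y\in\cY\mid Y_T\ge G^{1/k}\}$, and take $k\ge2$ so large that $\bar Y\in\cY_k$. Let $u^*$ now be given by Lemma \ref{le upper} for $\eps=1/(4k)$. Put $\gamma:=\frac12\min(1/k,1-u^*)$, choose $\alpha\in(0,1/4]$ with $\alpha|\bar Y_0-V|\le1/(4k)$, and set $\eta:=\alpha\gamma/4$. Let $\mathcal U\subset(1/k,u^*]$ be a finite set meeting $[u,u+2\eta]$ for every $u\in(1/k,u^*]$. We claim that
\begin{equation}\label{eq finite}
\text{no }Y\in\cY_k\text{ satisfies both }Y_0\le V-1/k\text{ and }\Delta_Y\le\eta\text{ on }\mathcal U.
\end{equation}
Otherwise, mix such a $Y$ with $\bar Y$ by Lemma \ref{le mix}, giving the weight $\alpha$ to $\bar Y$. The result $Y'\in\cY_k$ satisfies $\Delta_{Y'}\le2\eta-\alpha\gamma=-2\eta$ on $\mathcal U$. By monotonicity of $G$, we get $\Delta_{Y'}\le0$ on $(0,u^*]$. Lemma \ref{le upper} then gives a feasible element of $\cY_k$ with initial value at most
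\[
(1-\alpha)\Big(V-\frac1k\Big)+\alpha\bar Y_0+\eta+\frac1{4k}\le V-\frac3{4k}+\frac1{4k}+\frac1{32k}+\frac1{4k}<V,
\]
a contradiction.

\medskip\noindent\textbf{Step 3. Multipliers.}
Consider the vectors of $\R\times\R^{\mathcal U}$ that dominate $(Y_0,\Delta_Y|_{\mathcal U})$ for some $Y\in\cY_k$. The closure of this set is convex by Lemma \ref{le mix}, and does not contain $(V-2/k,0)$ by \eqref{eq finite}. A strictly separating linear form has non-negative coefficients. Its first coefficient is not zero, because $\Delta_{\bar Y}<0$. After normalization, we obtain a non-negative measure $\lambda_k$ with finite support such that
\begin{equation}\label{eq multiplier}
Y_0+\int\Delta_Y\ud\lambda_k\ge V-2/k\qquad\text{for all }Y\in\cY_k.
\end{equation}
Put $\Phi_k(v):=\lambda_k((0,v])-\lambda_k((0,1/2])$. By Fubini's theorem,
\begin{equation}\label{eq fubini}
\int\Delta_Y\ud\lambda_k=\int\Phi_k-\E[\Phi_k(I(Y_T))].
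\end{equation}

\medskip\noindent\textbf{Step 4. Passage to the limit.}
Inserting $\bar Y$ in \eqref{eq multiplier} shows that $\int|\Phi_k|=\int\min(u,1-u)\lambda_k(\mathrm du)$ is bounded. By Helly's theorem and Fatou's lemma, a subsequence of $(\Phi_k)$ converges everywhere on $(0,1)$ to a potential $\Phi$. We argue along this subsequence.

Fix $\eps>0$. Apply Lemma \ref{le upper} to a feasible element of $\cY_+$ with initial value at most $V+\eps$, and insert the result in \eqref{eq multiplier}. With the corresponding $u^*$, this gives for large $k$
\[
\int(\Phi_k-\Phi_k(u^*))^+=\int_{(u^*,1)}(1-u)\lambda_k(\mathrm du)\le2\eps+2/k.
\]
The functions $\Phi_k\wedge\Phi_k(u^*)$ are uniformly bounded from above, so Fatou's lemma gives $\limsup\int\Phi_k\le\int\Phi+2\eps$. As $\eps$ is arbitrary, $\limsup\int\Phi_k\le\int\Phi$.

Now fix $Y\in\cY_+$. It belongs to $\cY_k$ for large $k$, and $I(Y_T)$ is bounded away from $0$. Since also $\liminf\Phi_k(1)\ge\Phi(1)$, Fatou's lemma gives $\liminf\E[\Phi_k(I(Y_T))]\ge\E[\Phi(I(Y_T))]$. From \eqref{eq multiplier} and \eqref{eq fubini}, we conclude that $\int\Phi+J(\Phi)\ge V$.

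\medskip\noindent\textbf{Step 5. Removing the stop-loss.}
Clearly $\VS(G)\ge\VM(G)$. In case (a), adding any positive capital to a feasible process gives a feasible element of $\cY_+$. In case (b), let $U$ be uniform. The replication of $G^{U\vee u}$ is a feasible element of $\cY_+$. As $u\downarrow0$, $G^{U\vee u}\to G^U$ in $L^2$, so $Y_0[G^{U\vee u}]\to Y_0[G^U]$ by the stability of BSDEs \cite{EPQ}. In both cases $\VS(G)\le\VM(G)$.
\end{proof}

\begin{Remark}
In Example \ref{ex finite}, $I(Y_T)$ takes only the values $p_1+\dots+p_n$, so it suffices to consider step potentials. If $\pi(G_1)<\infty$, we obtain
\[
\VM(G)=\max_{\Phi_1\le\dots\le\Phi_N}\Big\{\sum_{n=1}^Np_n\Phi_n+\inf_{Y\in\cY,\ Y_T\ge G_1}\Big(Y_0-\E\big[\max\{\Phi_n\mid G_n\le Y_T\}\big]\Big)\Big\}.
\]
This is a finite-dimensional concave maximization problem. In a complete linear market with pricing kernel $\Gamma_T$, the inner infimum equals $\E[\min_n(\Gamma_TG_n-\Phi_n)]$, and we recover the dual formula of \cite{BCY}.
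\end{Remark}

The stop-loss cannot be removed in general, even when the two face-lifts agree.

\begin{Example}[A duality gap]\label{ex gap}
Take the filtration of Example \ref{ex strict}, with $T=3$, $K=\R$ and $f(t,y,z):=-(y-\frac12)^+\1_{\{t\le1\}}$. Let $(F_k)$ be a dense sequence of events of positive probability in $\cF_1$, each repeated infinitely often. Choose $E_k\in\sigma(W'_2-W'_1)$ with positive probabilities, decreasing so fast that the events $A_k:=\bigcup_{j\ge k}(F_j\cap E_j)$ satisfy $\bP(A_{k+1})\le\bP(F_k\cap E_k)/k$. Put $s_k:=\bP(A_k)/2$, $s_0:=1$, and $G^u:=\1_{A_k}$ on $(s_k,s_{k-1}]$.

Let $Y^1\equiv0$. Let $Y^2$ use the strategy $0$ and start from $\frac12(1+e^{-1})$, so that $Y^2=1$ on $[1,3]$. The elements of $\cY_+$ include those that follow $Y^2$ until time $2$ and then, on $A_k^c$, replicate $2\cdot\1_{\{\pm(W_3-W_2)>0\}}$. Hence $R^+=R^-=0$.

If $Y$ is feasible, then $Y_T\ge0$ and $\bP(Y_T\ge1\mid F_k\cap E_k)\ge\frac12(1-\frac1k)$. The supermartingale argument of Example \ref{ex strict}, on $[1,3]$, gives $\E[Y_1\wedge1\mid F_k]\ge\frac12(1-\frac1k)$. By repetition and density, $Y_1\ge\frac12$ a.s. Since $Y$ is a supermartingale until it first reaches $[\frac12,\infty)$, it follows that $\VM(G)\ge\frac12$.

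On the other hand, $\Delta_{Y^1}+\Delta_{Y^2}\le0$. So the average of the laws of $I(Y^1_T)$ and $I(Y^2_T)$ dominates the uniform law, and for every potential $\Phi$,
\[
\int\Phi+\inf_{Y\in\cY,\ Y_T\ge G^0}\big\{Y_0-\E[\Phi(I(Y_T))]\big\}\le\tfrac12(Y^1_0+Y^2_0)=\tfrac14(1+e^{-1})<\VM(G).
\]
\end{Example}

\subsection{Linear setting}

We keep an arbitrary filtration, and add the following assumption.

\begin{Assumption}\label{as linear}
We have $K=\R^m$ and $f(t,y,z)=a_ty+b_t^\top z$, where $a$ and $b$ are bounded and progressively measurable.
\end{Assumption}

The square-integrable pricing kernels form the convex set
\[
\cZ:=\{Z\in L^2\mid Z\ge0,\ \E[ZY_T]\le Y_0\text{ for all }Y\in\cY\}.
\]
We need a version of the classical super-replication theorem for our admissible class. It is proved in Appendix \ref{se app B}.

\begin{Lemma}\label{le superhedging}
Under Assumption \ref{as linear}, $\pi(\zeta)=\sup_{Z\in\cZ}\E[Z\zeta]$ whenever $\zeta^-\in L^2$.
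\end{Lemma}

\begin{Theorem}\label{th linear}
Under Assumptions \ref{as market}, \ref{as G} and \ref{as linear}, suppose that $R^-=R^+=:R$. Then an optimal plan exists for $\VK(G\vee R)$, and
\[
\VM(G)=\sup_{Z\in\cZ}\ \inf_{\kappa\in\sP}\ \E\big[Z\langle G\vee R,\kappa\rangle\big].
\]
\end{Theorem}

\begin{proof}
Put $\hat G:=G\vee R$ and $\Psi(\kappa;Z,n):=\E[Z\langle\hat G\wedge n,\kappa\rangle]\in\R$, for $n\ge1$. By Lemma \ref{le superhedging} and monotone convergence, $\pi(\langle\hat G,\kappa\rangle)=\sup_{Z,n}\Psi(\kappa;Z,n)$.

Identify a plan with the function $(\omega,u)\mapsto\kappa(\omega,(0,u))$. Then $\sP$ is a bounded closed convex subset of $L^2(\bP\otimes\mathrm du)$, hence weakly compact. Norm convergence implies, along a subsequence, weak convergence of the measures $\kappa(\omega,\cdot)$ for almost every $\omega$. Since $u\mapsto\hat G^u$ is lower semicontinuous, Fatou's lemma shows that
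\[
\kappa\mapsto\E\big[Z\langle(\hat G\wedge n)\vee(-j),\kappa\rangle\big]
\]
is lower semicontinuous for the norm. As $j\to\infty$, this map converges to $\Psi(\cdot\,;Z,n)$ uniformly, with error at most $\|Z\|_2\big(\|(\Theta-j/2)^+\|_2+\|(g-j/2)^+\|_2\big)$. Thus $\Psi(\cdot\,;Z,n)$ is lower semicontinuous and affine, hence weakly lower semicontinuous. This gives an optimal plan.

Moreover, for $\alpha\in[0,1]$,
\[
\alpha\Psi(\cdot\,;Z,n)+(1-\alpha)\Psi(\cdot\,;Z',n')\le\Psi(\cdot\,;\alpha Z+(1-\alpha)Z',n\vee n').
\]
These are the hypotheses of Ky Fan's minimax theorem \cite[Theorem 2]{Fan}, which yields
\[
\VK(\hat G)=\sup_{Z,n}\min_\kappa\Psi(\kappa;Z,n)\le\sup_Z\inf_\kappa\E[Z\langle\hat G,\kappa\rangle]\le\VK(\hat G).
\]
We conclude by Theorem \ref{th main}.
\end{proof}

For fixed $Z$, the inner problem is a classical optimal transport problem, which is semi-discrete in Example \ref{ex finite}. In two cases, the Hardy--Littlewood inequality solves it explicitly.

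\begin{Corollary}
Let Assumptions \ref{as market} and \ref{as linear} hold, and let $\xi\in L^2$.
\begin{enumerate}[(i)]
\item If $\xi\ge0$, its quantile hedging price at level $p\in(0,1)$ is $\ \sup_{Z\in\cZ}\int_0^pq_{Z\xi}(u)\ud u$.
\item In Example \ref{ex pnl}, suppose that $\mu$ is unbounded from below and $\pi(\xi)<\infty$, or that $\xi=0$ and $a=0$. Then
\[
\VM(G)=\sup_{Z\in\cZ}\Big\{\E[Z\xi]+\int_0^1q_Z(1-u)\,q_\mu(u)\ud u\Big\}.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
In each case Corollary \ref{co main} applies, and $G\vee R=G$: either $R=-\infty$, or $G^0$ is a replicable constant. In (i), we minimize $\E[Z\xi P]$ over $0\le P\le1$ with $\E[P]=p$. In (ii), we minimize $\E[ZX]$ over the couplings of $Z$ with a variable $X$ of law $\mu$.
\end{proof}

In these markets, success sets and randomized tests thus lead to the same price, without the conditions of \cite{LSY}. Likewise, the convex-order relaxation of \cite{BS1} does not lower the cost of a distribution. We do not claim that the infimum defining $\VM(G)$ is attained.

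\section{Conclusion}

We have extended the transport representation of the MQH price to incomplete, constrained and non-linear markets, and to arbitrary families of constraints. Incompleteness enters through the super-replication price and through a face-lift of the lowest level. The representation is exact whenever the two face-lifts agree, and Example \ref{ex strict} shows that it can fail otherwise. Duality holds without convexity, and Example \ref{ex gap} shows why it is stated with a stop-loss.

Some questions remain open. We have no exact formula when $R^-\ne R^+$. For P\&L targets unbounded from below in a non-linear incomplete market, our dual formula gives $\VS$, and we have not proved one for $\VM$. Jumps in traded prices and constraints at several dates are not covered. Finally, Theorem \ref{th dual} reduces the non-linear problem to a concave maximization over potentials, whose numerical treatment is left for future work.

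\appendix

\section{Proof of Lemma \ref{le basic}}\label{se app A}

(i) The difference solves a linear ordinary differential equation whose coefficient is bounded by $C$.

(ii) Write $f(t,Y_t,\nu_t)=f(t,0,0)+a_tY_t+b_t^\top\nu_t$, with $a$ and $b$ progressively measurable and bounded by $C$. Let
\begin{equation}\label{eq gamma}
\mathrm d\Gamma_t=\Gamma_t(a_t\ud t+b_t^\top\ud W_t),\qquad\Gamma_0=1.
\end{equation}
Then $\Gamma Y+\int_0^\cdot\Gamma_sf(s,0,0)\ud s$ is a local martingale. It is bounded from below by an integrable random variable, so it is a supermartingale. Hence
\[
Y_t\ge-\E\Big[\sup_{s\ge t}\frac{\Gamma_s}{\Gamma_t}\Big(Y_T^-+\int_0^T|f(s,0,0)|\ud s\Big)\,\Big|\,\cF_t\Big].
\]
The conditional third moment of $\sup_{s\ge t}\Gamma_s/\Gamma_t$ is bounded by a constant depending only on $C$ and $T$. H\"older's inequality gives the result.

(iii) By \cite[Theorem 2.1]{EPQ}, the BSDE has a solution $Y[\zeta]$ with $\sup_t|Y_t[\zeta]|\in L^2$. It belongs to $\cY$. Let $Y\in\cY$ with $Y_T\ge\zeta$. Linearizing the difference of the drivers as in (ii), we find $\Gamma$ such that $\Gamma(Y-Y[\zeta])$ is a supermartingale. Hence $Y_0\ge Y_0[\zeta]$. \qed

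\section{Proof of Lemma \ref{le superhedging}}\label{se app B}

We use the following consequence of \cite[Theorem D]{DS}. Let $M$ be a vector-valued local martingale on $[0,T]$, let $w\ge1$ be integrable, and let $H^n$ be integrands with $(H^n\cdot M)_t\ge-\E[w\mid\cF_t]$ for all $n$ and $t$. Then there are an integrand $H$ satisfying the same bound, and convex combinations $\tilde H^n$ of $H^n,H^{n+1},\dots$, such that $(\tilde H^n\cdot M)_T$ converges a.s.\ to a limit not exceeding $(H\cdot M)_T$.

Let $\Gamma$ be as in \eqref{eq gamma}, with the coefficients of Assumption \ref{as linear}. Put $\beta_t:=\exp\int_0^ta_s\ud s$, $M:=W-\int_0^\cdot b_s\ud s$ and $\mathrm d\bQ:=\beta_T^{-1}\Gamma_T\ud\bP$. For $Y\in\cY$, the process $\beta Y=Y_0+(\beta\nu)\cdot M$ is a $\bQ$-supermartingale. In particular $\Gamma_T\in\cZ$. We claim the following closedness property.

\smallskip
\emph{If $Y^n\in\cY$, $Y^n_0\to y$, $Y^n_T\ge\zeta^n\to\zeta$ a.s.\ and $\sup_n(\zeta^n)^-\in L^2$, then some $Y\in\cY$ satisfies $Y_0=y$ and $Y_T\ge\zeta$.}
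\smallskip

Indeed, apply the quoted theorem under $\bQ$, with $w:=1+\sup_n|Y^n_0|+\beta_T\sup_n(\zeta^n)^-$, and set $\beta Y:=y+H\cdot M$. This process is admissible, because $\sup_t\E^{\bQ}[w\mid\cF_t]\in L^2$ by the inequalities of H\"older and Doob.

It follows, by passing to a rapidly convergent subsequence, that the convex cone
\[
\mathcal C:=\{(y,\zeta)\in\R\times L^2\mid Y_0=y\text{ and }Y_T\ge\zeta\text{ for some }Y\in\cY\}
\]
is closed. If $(y,\zeta)\notin\mathcal C$, there are $r\in\R$ and $Z\in L^2$ with $\E[Z\zeta]>ry$ and $\E[Z\zeta']\le ry'$ for all $(y',\zeta')\in\mathcal C$. The cone contains $(0,\zeta')$ for all $\zeta'\le0$, and it contains $(1,\beta_T^{-1})$. Hence $Z\ge0$ and $r\ge\E[Z/\beta_T]$. This forces $r>0$, since otherwise $r=0$ and $Z=0$. Testing with $(Y_0,Y_T\wedge n)$ shows that $Z/r\in\cZ$.

Therefore, for $\zeta\in L^2$, the inequality $y\ge\sup_{Z\in\cZ}\E[Z\zeta]$ implies $(y,\zeta)\in\mathcal C$. If only $\zeta^-\in L^2$, we apply this to $\zeta\wedge n$ and use the closedness property. This proves $\pi(\zeta)\le\sup_{Z\in\cZ}\E[Z\zeta]$. The reverse inequality follows from the definition of $\cZ$. \qed

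\end{document}
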